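\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Ui}{U^{\imath}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\hf}{\tfrac12}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Gelfand--Tsetlin bases for split $\imath$quantum groups]{Gelfand--Tsetlin bases for the split\\ $\imath$quantum groups of types $B$, $C$ and $D$}
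\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfand--Tsetlin formulas of Gavrilik and Klimyk for $U'_q(so_n)$, the split $\imath$quantum group of type $A$, are extended to all the other classical split types. The algebras concerned deform $so_{n+1}\oplus so_n$, $gl_n$ and $so_n\oplus so_n$. For $q$ not a root of unity, simple modules are constructed on Gelfand--Tsetlin patterns, with a closed formula for each matrix element of each generator. Every finite-dimensional module of classical type, spin modules included, is shown to be a direct sum of them. As consequences, the branching multiplicities from $U_q(\fg)$ are the classical ones, and the absolute simplicity conjecture of Kolb and Meereboer holds in these three types for the standard parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
In 1950, Gelfand and Tsetlin gave explicit matrices for the finite-dimensional simple modules of $gl_n$ and $so_n$ \cite{GT50}; see \cite{M02} for a review. Gavrilik and Klimyk \cite{GK91} deformed the orthogonal formulas into representations of an algebra $U'_q(so_n)$, which Noumi then realized as a coideal subalgebra of $U_q(sl_n)$ \cite{N96}. These formulas underlie the classification of the finite-dimensional $U'_q(so_n)$-modules by Iorgov and Klimyk \cite{IK05}, later recovered by Wenzl with Verma modules \cite{We20}. In Letzter's theory of quantum symmetric pairs \cite{L99,Ko14}, $U'_q(so_n)$ is the type $A$ member of a family. Each simple Lie algebra $\fg$ has a \emph{split $\imath$quantum group} $\Ui\subset U_q(\fg)$, which deforms the subalgebra $\fk$ fixed by the Chevalley involution.

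Constructing and classifying the simple modules of $\imath$quantum groups is a long-standing problem, because these algebras have no evident Cartan subalgebra. It has been treated in type AII \cite{M06,W21}, in quasi-split type AIII \cite{W21,SW26,Wa26} and in type DII \cite{KS24}. In general, Letzter proposed to match simple modules with simple $\fk$-modules by letting $q\to1$ \cite{L00}. Kolb and Meereboer \cite{KM26} recently pointed out a gap in that approach. They obtained such a correspondence for Watanabe's integrable modules \cite{W24}, assuming that the simple ones are absolutely simple over $\QQ(q)$. They conjecture this property in general and verify it in types AI, AII, quasi-split AIII/IV and DII. The split series $B_n$, $C_n$, $D_n$ are not on this list and, as far as we know, no analog of the Gavrilik--Klimyk formulas has been given for them. The difficulty is visible in type $D_n$: although $\fk=so_n\oplus so_n$, each generator of $\Ui$ mixes the two summands, and the sum of two Gavrilik--Klimyk matrices does not satisfy the defining relations.

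\subsection{Goal \& main results}
This paper solves the Gelfand--Tsetlin problem for the split $\imath$quantum groups of types $B$, $C$ and $D$, in every rank and for every $q$ that is not a root of unity. We obtain three results.

$\bullet$ For each dominant weight $\lambda$ of $\fk$, a simple $\Ui$-module $V(\lambda)$ is given by explicit matrices on Gelfand--Tsetlin patterns; see Definition~\ref{def:mat}, Theorem~\ref{thm:exist} and Proposition~\ref{prop:simple}. In types $B$ and $D$ a basis vector is a pair of orthogonal patterns, and each pattern rescales the matrix elements of the other by a product of hyperbolic cosines.

$\bullet$ Every finite-dimensional module of classical type (Definition~\ref{def:class}) is a direct sum of the $V(\lambda)$; see Theorem~\ref{thm:complete}. This applies to the finite-dimensional type $1$ modules of $U_q(\fg)$ and, for $q>0$, to all finite-dimensional modules with self-adjoint generators.

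$\bullet$ The conjecture \cite[Conj.\,7.13]{KM26} holds in these types for the standard parameters; see Corollary~\ref{cor:KM}.

\subsection{Outline}
The algebras, patterns and matrices are defined in Section~\ref{sec:def}. In Section~\ref{sec:rel}, the defining relations are deduced from a quadratic identity with a spectral parameter, in which only one row of the pattern moves. Difference operators of a related shape occur in the GKLO-type representations of shifted affine $\imath$quantum groups \cite{LWW26,ALPV26}, but those results are not used. In Section~\ref{sec:class} we prove simplicity and completeness. The completeness proof adapts to spin modules the presentation of a simple $\fg$-module as a cyclic $\fk$-module. That presentation is due to Kostant \cite{Kos04}, and its quantum version to Watanabe, see \cite[Prop.\,4.12]{KM26}. Section~\ref{sec:end} lists what remains open.

\medskip
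\noindent{\bf Notations:} The ground field is $\CC$, and $q=e^h$ is not a root of unity. The defining relations are unchanged by $h\to-h$, so we take $\mathrm{Re}\,h\geq0$. With $q^x=e^{hx}$, set
\[
[x]=\frac{q^x-q^{-x}}{q-q^{-1}}\,,\qquad \{x\}=\frac{q^x+q^{-x}}{2}\,,\qquad \br{x}{y}=[x]^2-[y]^2=[x-y][x+y]\,.
\]
We also use the limit $h=0$, where $[x]=x$ and $\{x\}=1$. One has
\begin{equation}\label{eq:basic}
[a][b]-[2][a+1][b]+[a+1][b+1]=[a-b+1]\,.
\end{equation}
Let $\FF=\RR$ if $|q|\neq1$ and $\FF=\QQ$ if $|q|=1$. On $\FF$, the function $\{x\}$ has no zero and $[x]$ is injective.

\section{Split $\imath$quantum groups and Gelfand--Tsetlin patterns}\label{sec:def}

In this section we introduce the algebra $\Ui$ and write down the matrices of its generators.

\subsection{The algebra $\Ui$}
Let $\fg$ be of type $B_n$ ($n\geq3$), $C_n$ ($n\geq2$) or $D_n$ ($n\geq4$), with Cartan matrix $(a_{ij})$. Type $B_2$ is included as $C_2$. The nodes $2,3,\dots,n$ form a chain of simple edges, and $q_i=q$ for $i\geq2$. The remaining data are as follows.
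\[
\begin{array}{c|c|c|c}
\text{type}&\text{node }1&q_1&\fk_k\\ \hline
B& a_{12}=-2,\ a_{21}=-1& q^{1/2}& so_{k+1}\oplus so_k\\
C& a_{12}=-1,\ a_{21}=-2& q^{2}& gl_k\\
D& a_{13}=a_{31}=-1& q& so_{k}\oplus so_k
\end{array}
\]
We write $[x]_i$ for $[x]$ with $q_i$ in place of $q$.

\begin{defn}
The algebra $\Ui$ has generators $B_1,\dots,B_n$ and relations
\begin{align}
[B_i,B_j]&=0 &&\text{if } a_{ij}=0\,,\label{eq:R0}\\
B_i^2B_j-[2]_iB_iB_jB_i+B_jB_i^2&=B_j &&\text{if } a_{ij}=-1\,,\label{eq:R1}\\
\big[B_i,\;B_i^2B_j-(q_i^2+q_i^{-2})B_iB_jB_i+B_jB_i^2-[2]_i^2B_j\big]&=0 &&\text{if } a_{ij}=-2\,.\label{eq:R2}
\end{align}
\end{defn}

For generic $q$, this is a presentation of the subalgebra of $U_q(\fg)$ generated by the elements $B_i=F_i+q_i^{-1}E_iK_i^{-1}$ \cite[Sec.\,7]{Ko14}. We call this choice the \emph{standard parameters}. The subalgebra is a right coideal:
\begin{equation}\label{eq:cop}
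\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes(F_i+q_i^{-1}E_iK_i^{-1})\,.
\end{equation}
At $h=0$ the relations present $U(\fk_n)$ \cite{B89}.

\begin{defn}\label{def:class}
A finite-dimensional $\Ui$-module is of \emph{classical type} if each $B_i$ is diagonalizable with eigenvalues of the form $[m]_i$, $m\in\FF$. We call $m$ the \emph{label} of the eigenspace.
\end{defn}

\begin{lem}\label{lem:tri}
Let $B_i$ be an operator as in Definition~\ref{def:class}, and let $B_j$ be any operator, $j\neq i$. The relation attached to $a_{ij}$ holds if and only if $B_j$ maps each eigenspace of $B_i$, of label $m$, into the sum of those of labels $m+a_{ij},\,m+a_{ij}+2,\dots,m-a_{ij}$.
\end{lem}
\begin{proof}
Consider the block of $B_j$ from the eigenvalue $[m]_i$ to an eigenvalue $\theta$. The relation says that this block is annihilated by $\prod_{m'}(\theta-[m']_i)$, where $m'$ runs over the listed labels.
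\end{proof}

\subsection{Patterns}
All highest weights are shifted by the half-sum of positive roots. Thus a \emph{weight of $gl_m$} is a sequence $l_1>\dots>l_m$ in $\FF$ with integer differences. A \emph{weight of $so_m$} is a sequence of $p=\lfloor m/2\rfloor$ numbers, all in $\ZZ$ or all in $\hf+\ZZ$, such that
\[
l_1>\dots>l_p>0\quad(m\text{ odd})\,,\qquad l_1>\dots>l_{p-1}>|l_p|\quad(m\text{ even})\,.
\]
A weight $l^-$ for $m-1$ \emph{interlaces} a weight $l$ for $m$ if $l_r-l_s^-\in\hf+\ZZ$ for all $r,s$, and
\begin{equation}\label{eq:inter}
l_1>l_1^->l_2>l_2^->\cdots\,.
\end{equation}
In the orthogonal case, the last term of this chain is replaced by its absolute value. A weight of $\fk_k$ has one \emph{component} in type $C$ and two in types $B$ and $D$. An orthogonal component is called even or odd according to the parity of $m$.

\begin{defn}
Let $\lambda$ be a weight of $\fk_n$. A \emph{pattern} is a sequence $\Lambda=(\Lambda_n,\dots,\Lambda_1)$ in which $\Lambda_n=\lambda$, the \emph{row} $\Lambda_k$ is a weight of $\fk_k$, and consecutive rows interlace componentwise. The row $\Lambda_0$ is empty. The vector space $V(\lambda)$ has a basis $\ket{\Lambda}$ indexed by the patterns.
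\end{defn}

By the classical branching rules \cite{M02}, $\dim V(\lambda)$ is the dimension of the simple $\fk_n$-module of weight $\lambda$.

\subsection{The matrices}
Suppose first that $h>0$. Fix $1\leq k\leq n-1$ and a component $l$ of $\Lambda_k$. Let $l^\pm$ be the corresponding components of $\Lambda_{k\pm1}$. Set
\[
Q(z)=\prod_s[z-l_s][z+l_s]\quad\text{(types $B$, $D$)}\,,\qquad Q(z)=\prod_s[z-l_s]\{z+l_s\}\quad\text{(type $C$)}\,.
\]
Let $Q_r$ be this product without the term $s=r$, and let $Q^\pm$ be the products attached to $l^\pm$.

In types $B$ and $D$, let $\bar l$ be the \emph{other} component of $\Lambda_k$, and define
\begin{equation}\label{eq:chi}
R(z)=\{z\}^{-\epsilon}\prod_s\{z-\bar l_s\}\{z+\bar l_s\}\,,\qquad \chi(z)=\frac{R^+(z)\,R^-(z)}{R(z-\hf)\,R(z+\hf)}\,.
\end{equation}
Here $\epsilon=1$ for an even component (including $so_0$), $\epsilon=0$ for an odd one, and $R^\pm$ are attached to $\bar l^\pm$ by the same rule. In type $C$, put $\chi=1$. Finally, let
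\[
g(x)=\begin{cases}4\{x\}\{x+1\}&\text{if $l$ is orthogonal and even},\\ [x+\hf]^2[2x][2x+2]&\text{if $l$ is orthogonal and odd},\\ \{2x\}\{2x+2\}&\text{in type $C$}.\end{cases}
\]
If two patterns $\Lambda,\Lambda'$ differ only in the entry $l_r$, which takes the values $x$ and $x+1$, set
\begin{equation}\label{eq:shift}
a(\Lambda,\Lambda')=a(\Lambda',\Lambda)=\left(-\,\frac{Q^+(x+\hf)\;Q^-(x+\hf)\;\chi(x+\hf)}{Q_r(x)\;Q_r(x+1)\;g(x)}\right)^{1/2}.
\end{equation}
For an odd orthogonal component $l$, set
\begin{equation}\label{eq:loop}
a_l(\Lambda)=\frac{\prod_s[l_s^+]\,\prod_s[l_s^-]}{\prod_s[l_s-\hf][l_s+\hf]}\;\chi(0)^{1/2}\,.
\end{equation}
If the last entry of $l$ is $\hf$, then the last entries of $l^\pm$ vanish, and we put $a_l(\Lambda)=0$.

\begin{defn}\label{def:mat}
For $1\leq k\leq n-1$, the generator $B_{k+1}$ acts on $V(\lambda)$ as
\begin{equation}\label{eq:X}
X_k\ket{\Lambda}=\sum_{\Lambda'}a(\Lambda,\Lambda')\ket{\Lambda'}+\sum_{l}a_l(\Lambda)\ket{\Lambda}\,.
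\end{equation}
The first sum is over the patterns obtained by changing one entry of $\Lambda_k$ by $\pm1$. The second is over the odd orthogonal components of $\Lambda_k$. The generator $B_1$ is diagonal, with eigenvalue
\[
[2x]_1\ \text{ in type $B$}\,,\qquad [x]_1\ \text{ in type $C$}\,,\qquad [x-\bar x]\ \text{ in type $D$}\,,
\]
where $x$ is the only entry of $\Lambda_1$ in types $B$ and $C$, and $\Lambda_2=(x,\bar x)$ in type $D$.
\end{defn}

\begin{lem}\label{lem:pos}
For $h>0$, the radicand in \eqref{eq:shift} is finite and positive, and none of its factors vanishes.
\end{lem}
\begin{proof}
Consider an orthogonal component. By \eqref{eq:inter}, exactly $2r-1$ of the numbers $|l_s^\pm|$ exceed $|x+\hf|$, and none is equal to it. So $Q^+Q^-$ is negative at $x+\hf$. Both $Q_r(x)$ and $Q_r(x+1)$ have sign $(-1)^{r-1}$, while $g$ and $\chi$ are positive. In type $C$ the count is the same, without absolute values.
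\end{proof}

We take positive square roots, so all the matrices are real symmetric for $h>0$. Up to a constant, each nonzero coefficient \eqref{eq:shift} or \eqref{eq:loop} is a product of powers, with exponents in $\hf\ZZ$, of functions $[y]$ with $y>0$ and $\{y\}$. It continues analytically, without zeros, to the half-plane $\mathrm{Re}\,h>0$ and to a disc around $h=0$. If the entries are rational, it also has a nonzero limit at each imaginary $h$ for which $q$ is not a root of unity. \emph{This continuation defines the matrices for general $q$.}

\begin{example}
If $\chi$ is replaced by $1$, the orthogonal formulas are those of \cite{GK91}, up to phases. To see the role of $\chi$, take type $D$ and $\Lambda_3=(1,1)$. The four possible rows $\Lambda_2=(\pm\hf,\pm\hf)$ span $\CC^2\otimes\CC^2$, and $\chi(0)=\{\hf\}^2$. Hence $B_3=\hf(\sigma\otimes1+1\otimes\sigma)$, where $\sigma$ swaps the two basis vectors. Its eigenvalues are $[\pm1]$ and $[0]$. Without $\chi$ they would be $\pm2[\hf]$ and $0$.
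\end{example}

\section{A one-row identity and the defining relations}\label{sec:rel}

We now prove that these matrices represent $\Ui$. By analytic continuation it is enough to take $h>0$, which we assume throughout this section. The three types are first put in a common form. The relations between neighbouring generators then follow from Proposition~\ref{prop:row}.

\subsection{Steps and residues}
Let $\tau=\pi\sqrt{-1}/(2h)$. Then
\begin{equation}\label{eq:tau}
[x\pm\tau]=\pm\frac{\sqrt{-1}}{\sinh h}\,\{x\}\,,\qquad [x+2\tau]=-[x]\,.
\end{equation}
We write $\equiv$ for equality modulo $2\tau$. The \emph{origin} $\omega$ of a component is $0$ for the first orthogonal component, $\tau$ for the second, and $\tau/2$ in type $C$. The \emph{coordinate} of an entry $l_r$ is $y=l_r+\omega$.

Fix a row $k$. Let $\mathcal E$ and $\mathcal O$ be the sets of origins of its even and odd orthogonal components; both are empty in type $C$. The row has two kinds of \emph{steps} $e$, each with a \emph{content} $\xi_e$.
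\begin{enumerate}[label=(\alph*)]
\item For each coordinate $y$ and each sign, a \emph{shift} replaces $u=\pm y$ by $u+1$. Its content is $u+\hf$. It is \emph{admissible} if the result $\Lambda+e$ is a pattern. Its weight $a_e$ is then \eqref{eq:shift}, and otherwise $a_e=0$.
\item For each $\omega\in\mathcal O$, a \emph{loop} leaves $\Lambda$ unchanged. Its content is $\omega$ and its weight $a_e$ is \eqref{eq:loop}. Loops are always admissible.
\end{enumerate}
Thus $X_k\ket{\Lambda}=\sum_ea_e\ket{\Lambda+e}$. A loop is its own reverse, and reversing any step changes the sign of its content modulo $2\tau$. Define
\begin{equation}\label{eq:psi}
N(z)=\prod_{y\in\Lambda_{k+1}}\br{z}{y}\prod_{y\in\Lambda_{k-1}}\br{z}{y}\prod_{\omega\in\mathcal E}\br{z}{\omega+\hf}\,,\qquad \psi(z)=\frac{N(z)}{\prod_e\br{z}{\xi_e}}\,,
\end{equation}
where $y$ runs over coordinates and $e$ over all steps, admissible or not. The numerator and denominator of $\psi$ are monic polynomials in $[z]^2$. Each component contributes the same degree to both.

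Keep the rows $k\pm1$ fixed and regard the entries of row $k$ as real variables. For a shift, let $A_e$ be the radicand of \eqref{eq:shift}. For a loop, let $A_e$ be the square of \eqref{eq:loop}.

\begin{lem}\label{lem:A}
\begin{enumerate}[label=(\roman*)]
\item As functions of the entries of row $k$,
\begin{equation}\label{eq:res}
A_e=-\frac{N(\xi_e)}{[2\xi_e+1]\prod_{e'\neq e}\br{\xi_e}{\xi_{e'}}}\,.
\end{equation}
For a shift $u\to u+1$ of content $\xi$, with $y$ running over the other coordinates of the row, this reads
\begin{equation}\label{eq:res2}
A_e=-\frac{N(\xi)}{[2u][2u+2]\,\prod_{y}\br{u}{y}\br{u+1}{y}\,\prod_{\omega\in\mathcal O}\br{\xi}{\omega}}\,.
\end{equation}
\item Let the variables tend to the entries of a pattern one at a time, in the order $l_1,l_2,\dots$ within each component. Then $A_e\to a_e^2$ for every step $e$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The expressions \eqref{eq:res} and \eqref{eq:res2} agree because
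\[
\br{\xi}{-u+\hf}=[2u]\,,\qquad \br{\xi}{y+\hf}\br{\xi}{y-\hf}=\br{u}{y}\br{u+1}{y}\,.
\]
The second one is invariant under $u\to-u-1$, so we only need to compare it with \eqref{eq:shift} for shifts that raise an entry.

Take a step in the first orthogonal component. By \eqref{eq:tau},
\[
\br{z}{x+\tau}=\{z-x\}\{z+x\}/\sinh^2h\,,
\]
so the factors coming from the second component multiply to $\chi(\xi_e)$. The remaining factors give the rest of \eqref{eq:shift} or \eqref{eq:loop}. For an even component one uses
\[
\frac{\br{\xi}{\hf}}{[2u][2u+2]}=\frac{1}{4\{u\}\{u+1\}}\,.
\]
Adding $\tau$ to all coordinates and origins exchanges the roles of the two components. It changes the sign of every bracket $\br{\cdot}{\cdot}$ and of $[2\xi_e+1]$, so it preserves \eqref{eq:res}. This settles the second component. In type $C$, apply \eqref{eq:tau} to \eqref{eq:res2}. The constant $\sqrt{-1}/\sinh h$ occurs $2k$ times in both numerator and denominator, and \eqref{eq:shift} remains.

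(ii) For an admissible shift, $A_e$ is continuous at the limit point by Lemma~\ref{lem:pos}. For a loop, $A_e$ is either continuous there or identically zero.

Let $e$ be an inadmissible shift of $l_r$. It crosses an entry of a neighbouring row (up to sign in the orthogonal case). So the factor $Q^+Q^-$ in \eqref{eq:shift} vanishes when $l_r$ reaches its limit. At that moment the $l_s$ with $s>r$ are still generic. Hence the denominator can vanish only in three cases.
\begin{itemize}
\item The shifted entry meets $l_{r-1}$ (up to sign in the orthogonal case). The denominator has a simple zero. Both neighbouring rows have an entry between $l_{r-1}$ and $l_r$ in the chain \eqref{eq:inter}, so $Q^+Q^-$ has a double zero.
\item The component is odd and the shift is $1\to0$. Then $g$ has a simple zero. The last entries of both $l^+$ and $l^-$ are $\pm\hf$, so $Q^+Q^-$ has a double zero.
\item The component is odd and the shift is $\hf\to-\hf$. Then $g$ has a double zero. The last entries of both $l^+$ and $l^-$ are $0$, so $Q^+Q^-$ has a zero of order four.
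\end{itemize}
In every case the limit is zero, identically in the remaining variables.
\end{proof}

For $\omega\in\mathcal E$, put
\begin{equation}\label{eq:d}
d_\omega(\Lambda)=\prod_{y\in\Lambda_k}[y-\omega]\,.
\end{equation}
Let $v=\omega+\hf$. For generic entries, a step of content $\xi$ multiplies $d_\omega$ by $[\xi-v+1]/[\xi-v]$. For a shift this holds because $\xi-v=u-\omega$. For a loop, $\xi\equiv\omega+\tau$ and the ratio is $1$.

\begin{lem}\label{lem:pf}
For every pattern $\Lambda$ and every $\omega\in\mathcal E$,
\begin{align}
\sum_e\frac{[2\xi_e+1]\,a_e^2}{\br{z}{\xi_e}}&=1-\psi(z)\,,\label{eq:pf}\\
\sum_ea_e^2\,\big(2d_\omega(\Lambda)-[2]\,d_\omega(\Lambda+e)\big)&=d_\omega(\Lambda)\,.\label{eq:pf2}
\end{align}
\end{lem}
\begin{proof}
Take generic entries in row $k$, and write $A_e$ for $a_e^2$. By \eqref{eq:res}, equation \eqref{eq:pf} is then the partial fraction expansion of $\psi$ in the variable $[z]^2$. Evaluate it at $z=v=\omega+\hf$, which is a zero of $N$. By \eqref{eq:basic} with $a=\xi_e-v$ and $b=-\xi_e-v$,
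\[
\frac{[2\xi_e+1]}{\br{v}{\xi_e}}=2-[2]\,\frac{d_\omega(\Lambda+e)}{d_\omega(\Lambda)}\,.
\]
This gives \eqref{eq:pf2} for generic entries. Both identities pass to the limit by Lemma~\ref{lem:A}(ii).
\end{proof}

\subsection{The one-row identity}
When all rows other than the $k$-th are fixed, the entries of row $k$ vary independently in intervals. We call the resulting set of rows a \emph{box}. The span of a box is stable under $X_k$.

Let $w(e,e')$ be the product of the weights met when $e$ is performed first and $e'$ second. By \eqref{eq:loop} and \eqref{eq:tau}, the weight of a loop of content $\omega$ is a constant times
\begin{equation}\label{eq:loop2}
\frac{\prod_{y\in\Lambda_{k+1}}[y-\omega]\;\prod_{y\in\Lambda_{k-1}}[y-\omega]}{\prod_{y\in\Lambda_k}\br{y}{\omega+\hf}}\,.
\end{equation}
If the denominator vanishes somewhere in a box, then this weight is zero on the whole box.

\begin{lem}\label{lem:same}
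Let $e\neq e'$ be admissible steps of row $k$ which do not move the same entry, with contents $\xi,\xi'$. Then
\[
[\xi-\xi'+1]\,w(e,e')+[\xi'-\xi+1]\,w(e',e)=0\,.
\]
\end{lem}
\begin{proof}
For two shifts $u\to u+1$ and $u'\to u'+1$, formula \eqref{eq:res2} shows that $w(e',e)/w(e,e')$ has the same square as
\[
\frac{\br{u+1}{u'}}{\br{u}{u'+1}}=\frac{[\xi-\xi'+1]}{[\xi-\xi'-1]}\,.
\]
This ratio is positive, since the bracket of two given coordinates of a row is nonzero and has the same argument in all patterns. The weights are positive too, so the claim follows.

Let $e$ be a loop of nonzero weight and $e'$ a shift. By \eqref{eq:loop2} and $2\xi\equiv0$, the shift multiplies $a_e$ by
\[
\frac{\br{u'}{\xi+\hf}}{\br{u'+1}{\xi+\hf}}=\frac{[\xi-\xi'+1]}{[\xi-\xi'-1]}\,,
\]
which is again the claim. For two loops, use $[1+\tau]+[1-\tau]=0$.
\end{proof}

Write $X=X_k$ and introduce
\[
X(z)\ket{\Lambda}=\sum_{e:\;a_e\neq0}\frac{[\xi_e-z+1]}{[\xi_e-z]}\;a_e\ket{\Lambda+e}\,.
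\]

\begin{prop}\label{prop:row}
With $\psi(z)$ viewed as a diagonal operator,
\begin{equation}\label{eq:row}
X^2-[2]\,X\,X(z)+X(z)^2=1-\psi(z)\,.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:basic}, two consecutive steps $e,e'$ of contents $\xi,\xi'$ contribute
\[
\frac{[\xi-\xi'+1]}{[\xi-z][\xi'-z]}\;w(e,e')
\]
to the left-hand side. There are three kinds of such paths.
\begin{enumerate}[label=(\arabic*)]
\item The steps are distinct and do not move the same entry. The two orders cancel by Lemma~\ref{lem:same}.
\item One entry moves twice in the same direction. Then $\xi'=\xi+1$, and the contribution is zero.
\item The second step reverses the first. Then $\xi'\equiv-\xi$, and the contribution is $[2\xi+1]a_e^2/\br{z}{\xi}$.
\end{enumerate}
The terms of the third kind add up to $1-\psi(z)$ by \eqref{eq:pf}.
\end{proof}

\subsection{Two neighbouring rows}
Let $j=k\pm1$, with $1\leq j\leq n-1$.

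\begin{lem}\label{lem:adj}
Let $f$ be a shift $v-1\to v$ of row $j$, and let $e$ be a step of row $k$ with content $\xi$. Assume that $\Lambda$, $\Lambda+f$ and $\Lambda+f+e$ are patterns.
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda+e$ is a pattern, then $[\xi-v]\,w(e,f)=[\xi-v+1]\,w(f,e)$.
\item Otherwise $\xi\equiv v-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For a loop this is read off from \eqref{eq:loop2}. Let $e$ be a shift $u\to u+1$. By \eqref{eq:res2}, $f$ multiplies $a_e^2$ by $\br{\xi}{v}/\br{\xi}{v-1}$, and $e$ multiplies $a_f^2$ by $\br{v-\hf}{u+1}/\br{v-\hf}{u}$. These brackets are nonzero by Lemma~\ref{lem:pos}. Hence
\[
\frac{w(f,e)^2}{w(e,f)^2}=\frac{[\xi-v]^2}{[\xi-v+1]^2}\,.
\]
Modulo $2\tau$, the number $\xi-v$ is either an integer other than $0$ and $-1$, or an element of $\tau+\RR$. In both cases $[\xi-v]/[\xi-v+1]$ is positive.

(ii) Some interlacing inequality is broken by $e$ and restored by $f$. The difference between its two sides is therefore $\hf$ at $\Lambda$, and this difference is $(v-1)-u$ modulo $2\tau$.
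\end{proof}

\begin{prop}\label{prop:serre}
Let $Y=X_j$, or let $Y$ be a diagonal operator $c\,d_\omega$ with $\omega\in\mathcal E$ and $c$ independent of row $k$. Then
\begin{equation}\label{eq:serre}
X^2Y-[2]\,XYX+YX^2=Y\,.
\end{equation}
\end{prop}
\begin{proof}
\emph{The diagonal case.} We may take $Y=d_\omega$. A path $\Lambda\to\Lambda'\to\Lambda''$ contributes its weight times
\[
\kappa=d_\omega(\Lambda)-[2]\,d_\omega(\Lambda')+d_\omega(\Lambda'')\,.
\]
Use the three kinds of paths listed above, and put $a=\xi-\omega-\hf$, $b=\xi'-\omega-\hf$. For the first kind, the three values of $d_\omega$ are $C[a][b]$, $C[a+1][b]$ and $C[a+1][b+1]$, with the same $C$ for both orders. So $\kappa=C[\xi-\xi'+1]$, and the two orders cancel by Lemma~\ref{lem:same}. For the second kind, $\kappa$ is a multiple of $[a]-[2][a+1]+[a+2]=0$. The third kind gives $d_\omega(\Lambda)$ by \eqref{eq:pf2}.

\smallskip
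\emph{The case $Y=X_j$.} The odd components of row $j$ correspond to the even components of row $k$. By \eqref{eq:loop2}, the loops of row $j$ are thus covered by the diagonal case. It remains to treat the block $Y_f$ of $X_j$ from a box $\Omega$ to a box $\Omega'$, whose fixed rows differ by a shift $f:v-1\to v$ of row $j$. Primes will refer to $\Omega'$.

One of the two boxes contains the other. Indeed, the entries $l_{r+1}^+$ and $l_r^-$ constrain row $k$ only through their maximum and their minimum (of absolute values in the orthogonal case), and a unit shift changes at most one of these. An entry without such a partner occurs in only one constraint. Since the matrices are symmetric, \eqref{eq:serre} for $f$ is the transpose of \eqref{eq:serre} for the reverse of $f$. So we may assume $\Omega\subseteq\Omega'$. We may also assume that
\begin{equation}\label{eq:nopole}
\br{\xi_e}{v}\neq0\quad\text{for every step $e$ of nonzero weight in $\Omega$ or $\Omega'$.}
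\end{equation}
For shifts this is Lemma~\ref{lem:pos} applied in $\Omega'$. For a loop it can fail only if $f$ moves the last entry of an even component from $\pm1$ to $0$. If $\Omega=\Omega'$ in that situation, we reverse $f$. If $\Omega\neq\Omega'$, the partner of that entry in the other neighbouring row is $0$, so the loop has weight zero on both boxes.

By \eqref{eq:nopole}, $X'(v)$ is defined. Lemma~\ref{lem:adj} then says that
\[
Y_f\,X=X'(v)\,Y_f\,.
\]
By Proposition~\ref{prop:row}, the left-hand side of \eqref{eq:serre} equals $(1-\psi'(v))Y_f$. So we must show that $\psi'(v)=0$ on the rows belonging to $\Omega$. For such a row,
\[
\psi'(z)=\psi(z)\,\frac{\br{z}{v}}{\br{z}{v-1}}\,,
\]
and $\psi$ is regular at $v$ by \eqref{eq:pf} and \eqref{eq:nopole}. This settles the matter unless $\br{v}{v-1}=[2v-1]$ vanishes.

In that last case, $f$ moves the last entry of an even component between $-\hf$ and $\hf$. The numerator of $\psi'$ contains the factor $\br{z}{v}$. The denominator contains it only if the corresponding component of row $k$ ends with $1$, and then just once. If so, that component ends with $\pm\hf$ in both neighbouring rows, and the numerator contains the factor twice. Hence $\psi'(v)=0$ here too.
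\end{proof}

The construction can now be completed.

\begin{thm}\label{thm:exist}
For every weight $\lambda$ of $\fk_n$, Definition~\ref{def:mat} makes $V(\lambda)$ a $\Ui$-module.
\end{thm}
\begin{proof}
The operator $X_k$ changes only row $k$, and depends only on rows $k-1$, $k$, $k+1$. So $X_k$ and $X_j$ commute for $|j-k|\geq2$. Likewise $B_1$ commutes with every generator not joined to node $1$. Proposition~\ref{prop:serre} gives \eqref{eq:R1} among $B_2,\dots,B_n$. Two relations remain, between $B_1$ and its neighbour.

The relation that is linear in the neighbour follows from Lemma~\ref{lem:tri}. Indeed, the neighbour changes the label of $B_1$ by $0,\pm2$ in type $B$ and by $\pm1$ in types $C$ and $D$. In type $D$ this uses that row $2$ has no loops.

Consider the relation that is linear in $B_1$. In type $B$, the operator $B_1=[x]/[\hf]$ is a multiple of $d_0$ for row $1$. In type $D$, the operator $B_1=[x]\{\bar x\}-\{x\}[\bar x]$ is a combination of $d_0$ and $d_\tau$ for row $2$. Proposition~\ref{prop:serre} applies in both cases.

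In type $C$ we have $B_1=[2x]/[2]$. Let $\Lambda_2=(l_1,l_2)$ and
\[
G(z)=\tfrac14\big([2z]-[2l_1]\big)\big([2z]-[2l_2]\big)\,.
\]
The squared weight of the shift $x\to x\pm1$ is $-G(x\pm\hf)/(\{2x\}\{2x\pm2\})$, and this is also valid for inadmissible shifts. Put
\[
Z=B_2^2B_1-(q^2+q^{-2})B_2B_1B_2+B_1B_2^2\,.
\]
The operator $Z$ is diagonal, since $[2x]+[2x+4]=(q^2+q^{-2})[2x+2]$. From $2[2x]-(q^2+q^{-2})[2x\pm2]=\mp2[2]\{2x\pm2\}$, its eigenvalue is
\[
\frac{2\big(G(x+\hf)-G(x-\hf)\big)}{\{2x\}}=[2][2x]-[2l_1]-[2l_2]\,.
\]
Thus $Z-[2]^2B_1=-[2l_1]-[2l_2]$, a relation of Askey--Wilson type \cite{Z91}. The right-hand side commutes with $B_2$, which proves \eqref{eq:R2}.
\end{proof}

\section{Simplicity, completeness \& branching}\label{sec:class}

In this section $q$ is again any non-root of unity. We first show that the $V(\lambda)$ are simple and distinct. We then prove that they exhaust the modules of classical type, and draw the consequences for $U_q(\fg)$-modules. When $h$ varies, we write $V_h(\lambda)$.

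\subsection{Simplicity}
Let $U_k$ be the subalgebra generated by $B_1,\dots,B_k$, where $k\geq1$ in types $B$, $C$ and $k\geq2$ in type $D$. Patterns whose top row is a weight $\mu$ of $\fk_k$ span a $U_k$-module $V(\mu)$. By construction, a weight $\lambda$ of $\fk_k$ satisfies
\begin{equation}\label{eq:branch}
V(\lambda)\big|_{U_{k-1}}=\bigoplus_{\mu\text{ interlacing }\lambda}V(\mu)\,.
\end{equation}

\begin{prop}\label{prop:simple}
The modules $V(\lambda)$ are simple and pairwise non-isomorphic. The same is true at $h=0$.
\end{prop}
\begin{proof}
We use induction on $k$. For the smallest $k$ the modules are one-dimensional, and the eigenvalues determine $\lambda$. In type $D$ these eigenvalues are $[x\mp\bar x]$.

For larger $k$, the decomposition \eqref{eq:branch} is multiplicity free, so a submodule is a sum of some of the $V(\mu)$. Suppose that $\mu$ and $\mu'$ differ by one shift. For each entry of the next row, the two nonempty intervals allowed by $\mu$ and $\mu'$ are nested. So some row interlaces both, and $B_k$ has a nonzero block from $V(\mu)$ to $V(\mu')$. Any two weights $\mu$ are linked by shifts, hence $V(\lambda)$ is simple.

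By induction, an isomorphism $V(\lambda)\to V(\lambda')$ sends each basis vector to a multiple of the basis vector with the same lower rows. So the set of $\mu$ in \eqref{eq:branch} and the diagonal entries of $B_k$ are invariants. The set of $\mu$ determines $\lambda$, except for the last entry $l_p$ of an even component. It also determines $|l_p|$ if $p\geq2$.

The case $p=1$ occurs only in type $B$ with $k=2$. Row $1$ then has a single loop, whose weight is $[l_p]$ times a known nonzero number. Now let $p\geq2$ and $l_p\neq0$. Choose a pattern in which this component ends with $|l_p|$ in row $k-2$. Changing the sign of that entry changes the sign of the corresponding loop weight in row $k-1$, and does not affect the other loop. So this loop weight is an invariant. It is $[l_p]$ times a known nonzero number, which determines $l_p$.
\end{proof}

\begin{lem}\label{lem:zero}
Let $M$ be a finite-dimensional module at $h=0$. In type $C$, assume that $B_1$ is diagonalizable with eigenvalues in $\FF$. Then $M$ is a direct sum of modules $V_0(\lambda)$.
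\end{lem}
\begin{proof}
In types $B$ and $D$, the Lie algebra $\fk_n$ is semisimple and has finitely many simple modules of each dimension. The map $\lambda\mapsto V_0(\lambda)$ is an injective, dimension-preserving map from the set of simple modules to itself. Hence it is bijective, and Weyl's theorem concludes.

In type $C$, the matrices $B_1=E_{11}$ and $B_{k+1}=E_{k,k+1}+E_{k+1,k}$ satisfy the relations and generate $gl_n$. By dimension, they identify $\fk_n$ with $gl_n$. At $h=0$, formula \eqref{eq:shift} is then the classical one for $gl_n$ \cite{GT50,M02}. The central element $\sum_kE_{kk}$ is a sum of commuting $SL_n$-conjugates of $E_{11}$, so it is diagonalizable on $M$. Thus $M$ is semisimple, with weights in $\FF^n$.
\end{proof}

\subsection{Completeness}
On a module of classical type, let $J_i$ act as $e^{\pi\sqrt{-1}\,m}$ on the eigenspace of $B_i$ with label $m$.

\begin{lem}\label{lem:J}
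A module of classical type is a direct sum of submodules on which each $J_i^2$ is a scalar $c_i$. On such a summand, $J_iJ_jJ_i^{-1}J_j^{-1}$ equals $c_j^{-1}$ if $a_{ij}$ is odd, and $1$ otherwise. Moreover:
\begin{itemize}
\item in type $B$, $c_1=1$ and $c_2=\dots=c_n=\pm1$;
\item in type $C$, $c_2=\dots=c_n=1$;
\item in type $D$, $c_1=\dots=c_n=\pm1$.
\end{itemize}
\end{lem}
\begin{proof}
Lemma~\ref{lem:tri} gives $J_iB_j=(-1)^{a_{ij}}B_jJ_i$. So the $J_i^2$ are commuting diagonalizable endomorphisms of the module. It also follows that $J_iJ_jJ_i^{-1}$ is $J_j^{-1}$ for odd $a_{ij}$, and $J_j$ for even $a_{ij}$. In particular $c_j^2=1$ when $a_{ij}=-1$. Now compare the commutators for $(i,j)$ and $(j,i)$. This gives $c_i=c_j$ along a simple edge, and $c_j=1$ when $(a_{ij},a_{ji})=(-1,-2)$.
\end{proof}

Each family $(c_i)$ occurring here is realized by an elementary module $S$, which we call a \emph{seed}.
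\begin{itemize}
\item In type $C$, take $S=\CC$ with $B_1=[s]_1$ for a suitable $s\in\FF$, and $B_i=0$ for $i\geq2$.
\item In types $B$ and $D$ with all $c_i=1$, take the trivial module.
\item Otherwise, attach to the nodes with $c_i=-1$ matrices $\gamma_i$ such that $\gamma_i^2=1$ and $\gamma_i\gamma_j=(-1)^{a_{ij}}\gamma_j\gamma_i$. Put $B_i=[\hf]\gamma_i$ at these nodes, and $B_1=0$ in type $B$. The relations hold because $[\hf]^2(2+[2])=1$. At $h=0$ this is a spin representation of the kind studied in \cite{HKL15}.
\end{itemize}
In each case, the eigenspace $S_{i,s}$ of $B_i$ with label $s$ does not depend on $h$.

Let $\nu=(\nu_1,\dots,\nu_n)$ be the Dynkin labels of a dominant integral weight of $\fg$, and let $L_q(\nu)$ be the simple $U_q(\fg)$-module of highest weight $\nu$. We need two known facts.
\begin{enumerate}[label=(F\arabic*)]
\item The module $L_q(\nu)$ is isomorphic to $U_q^-/\sum_iU_q^-F_i^{\nu_i+1}$ and has the dimension of the classical module $L(\nu)$. Its version over $\CC[[h]]$ is free of this rank \cite{J96}, \cite[Sec.\,10.1]{CP94}.
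\item On the simple type $1$ module of $U_q(sl_2)$ of dimension $d+1$, the element $F+q^{-1}EK^{-1}+[s]K^{-1}$ has characteristic polynomial $\prod_{t=0}^d(z-[s+d-2t])$ \cite{Koo93}.
\end{enumerate}
Set $f_{i,s}(z)=\prod_{t=0}^{\nu_i}(z-[s+\nu_i-2t]_i)$. Let $W(S,\nu)$ be the $\Ui$-module generated by the vector space $S$, subject only to the relations
\begin{equation}\label{eq:W}
f_{i,s}(B_i)\,S_{i,s}=0\qquad\text{for all }i,s\,.
\end{equation}

\begin{prop}\label{prop:W}
Let $m_\lambda$ be the multiplicity of $V_0(\lambda)$ in the $\fk_n$-module $S\otimes L(\nu)$. Then
\[
W(S,\nu)\cong\bigoplus_\lambda V(\lambda)^{\oplus m_\lambda}\,.
\]
\end{prop}
\begin{proof}
\emph{An upper bound.} Filter $W=W(S,\nu)$ by the degree in the $B_i$. The top parts of \eqref{eq:R0}--\eqref{eq:R2} are the $q$-Serre relations. The top parts of \eqref{eq:W} say that $B_i^{\nu_i+1}$ kills $S$. By (F1),
\begin{equation}\label{eq:bound}
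\dim W\leq\dim S\cdot\dim L(\nu)\,.
\end{equation}

\emph{Formal $h$.} Over $\CC[[h]]$, the coproduct \eqref{eq:cop} makes $P=S\otimes L_q(\nu)$ a module. By (F2), $B_i$ is annihilated on $P$ by a product of factors $z-[m]_i$ with distinct labels $m\in\FF$. By Lemma~\ref{lem:zero}, we can identify $P$ modulo $h$ with $P'=\bigoplus V_h(\lambda)^{\oplus m_\lambda}$ modulo $h$.

We claim that $P\cong P'$. Suppose that the matrices of $B_i$ on the two modules differ by $h^r\delta_i$ modulo $h^{r+1}$, with $r\geq1$. Let $B_i^0$ be their common value at $h=0$. Since both families satisfy the same relations, the matrices $B_i^0+\varepsilon\delta_i$, with $\varepsilon^2=0$, satisfy the relations at $h=0$. They define an extension of $P/hP$ by itself. In type $C$, apply the same argument to a product of distinct factors $z-[m]_1$ that annihilates $B_1$ on both modules. It shows that $B_1$ is diagonalizable on the extension. So the extension splits by Lemma~\ref{lem:zero}, which means that $\delta_i=[T,B_i^0]$ for some $T$. Conjugation by $1+h^rT$ makes the matrices agree modulo $h^{r+1}$. Iterating proves the claim.

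Let $v_\nu$ be the highest weight vector. On $P$, the operator $B_i$ is $1\otimes F_i$ plus terms that do not lower the weight, so $S\otimes v_\nu$ generates $P$. By (F2), this subspace satisfies \eqref{eq:W}. Hence, over $\CC((h))$, the module $P'$ is a quotient of $W$.

\emph{Specialization.} The space $\Hom_{\Ui}(W,V(\lambda))$ consists of the linear maps $\varphi:S\to V(\lambda)$ such that $f_{i,s}(B_i)\varphi(S_{i,s})=0$. This is a finite linear system whose coefficients are analytic in $h$. Over $\CC((h))$ its solution space has dimension at least $m_\lambda$. The corresponding minors therefore vanish near $h=0$ and, by continuation, at our value of $h$. By Proposition~\ref{prop:simple}, $W$ maps onto $\bigoplus V(\lambda)^{\oplus m_\lambda}$. This sum has dimension $\dim S\cdot\dim L(\nu)$, so \eqref{eq:bound} shows that the map is an isomorphism.
\end{proof}

This leads to the second main result.

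\begin{thm}\label{thm:complete}
Let $q$ not be a root of unity. A finite-dimensional $\Ui$-module is of classical type if and only if it is a direct sum of modules $V(\lambda)$. In particular, the $V(\lambda)$ form a complete list, without repetition, of the simple modules of classical type.
\end{thm}
\begin{proof}
For $h>0$ the matrices of $V(\lambda)$ are real symmetric, so $V(\lambda)$ is of classical type. By Lemma~\ref{lem:J}, the labels of $B_2,\dots,B_n$ lie in $\hf\ZZ$. By continuity they do not depend on $h$. So each of these generators satisfies an identity $\prod_m(B_i-[m])=0$ with distinct labels, which persists under continuation in $h$. Since $B_1$ is diagonal with labels in $\FF$, the module $V(\lambda)$ is of classical type for every $q$.

Conversely, let $M$ be of classical type. By Lemma~\ref{lem:J} we may assume that $J_i^2=c_i$ on $M$. Choose a seed $S$ with the same $c_i$. The $J_i$ have the same squares and commutators on $S$ and on $M$. Hence the maps $\varphi\mapsto J_i\varphi J_i^{-1}$ are commuting involutions of $\Hom_\CC(S,M)$, and the images of their joint eigenvectors span $M$.

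Let $\varphi$ be a joint eigenvector, with eigenvalues $\epsilon_i=\pm1$. Choose $\nu$ with $(-1)^{\nu_i}=\epsilon_i$. The labels of $B_i$ that occur in $\varphi(S_{i,s})$ lie in $s+\nu_i+2\ZZ$. If the $\nu_i$ are large enough, then $f_{i,s}(B_i)\varphi(S_{i,s})=0$, so $\varphi$ extends to a homomorphism $W(S,\nu)\to M$. Thus $M$ is a sum of quotients of modules $W(S,\nu)$, and Proposition~\ref{prop:W} concludes.
\end{proof}

\subsection{Branching and absolute simplicity}

\begin{cor}\label{cor:branch}
\begin{enumerate}[label=(\roman*)]
\item The restriction of $L_q(\nu)$ to $\Ui$ is a direct sum of modules $V(\lambda)$. The multiplicity of $V(\lambda)$ is that of $V_0(\lambda)$ in $L(\nu)$.
\item For $h>0$, the $V(\lambda)$ are exactly the finite-dimensional simple modules admitting an inner product for which all $B_i$ are self-adjoint.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Take the trivial seed. As in the proof of Proposition~\ref{prop:W}, the vector $v_\nu$ generates $L_q(\nu)$ and satisfies \eqref{eq:W}. So $L_q(\nu)$ is a quotient of $W(\CC,\nu)$, and the two have the same dimension.

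(ii) For $h>0$, every real number has the form $[m]_i$ with $m\in\RR$. Such a module is therefore of classical type, and Theorem~\ref{thm:complete} applies.
\end{proof}

Kolb and Meereboer work over $\mathbb K=\QQ(\mathsf q)$, where the indeterminate $\mathsf q$ is the parameter of the short roots. In our notation $\mathsf q=q^{1/2}$ in type $B$, and $\mathsf q=q$ otherwise. The simple integrable modules are the simple $\Ui$-submodules of the $L_q(\nu)$ over $\mathbb K$ \cite[Thm.\,D]{KM26}. Their Conjecture~7.13 asserts that these are absolutely simple.

\begin{cor}\label{cor:KM}
In the split types $B$, $C$, $D$ with standard parameters, every simple integrable module over $\mathbb K$ is absolutely simple.
\end{cor}
\begin{proof}
Embed $\mathbb K$ in $\RR$ by choosing $\mathsf q>1$ transcendental. It suffices to show that each $V(\lambda)$ occurring in $L_q(\nu)$ has a $\mathbb K$-form. Indeed, by Corollary~\ref{cor:branch}, a simple submodule over $\mathbb K$ then receives a nonzero homomorphism from one of these forms, and so is isomorphic to it.

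By (F2), the labels of $B_1$ on $L_q(\nu)$ are integers. So the entry of $\Lambda_1$ is an integer in type $C$. In type $D$, the two components of each row have congruent entries modulo $\ZZ$.

The diagonal matrix elements lie in $\mathbb K$. This is clear in types $B$ and $C$. In type $D$, formula \eqref{eq:loop} contains an even number of factors with argument in $\hf+\ZZ$, and each such factor lies in $q^{1/2}\mathbb K$.

Next consider the radicand of \eqref{eq:shift}. Up to sign and a square in $\mathbb K$, it is a product of factors
\[
\phi\big(\tfrac{t+t'}{2}\big)\qquad\text{or}\qquad\big(\phi(t)\,\phi(t')\big)^{\pm1}\,,
\]
where $t,t'$ are the values of a linear form in the entries before and after the shift. Factors of the first kind come from the sum or difference of two entries in neighbouring rows. Those of the second kind come from one or two entries in the same row. The function $\phi$ is $|[\,\cdot\,]|$ or $\{\,\cdot\,\}$, it depends only on the form, and every shift that changes the form carries the factor. All these values of $\phi$ lie in $\mathbb K$. In type $D$ this uses that $\{x\}\{x+1\}$ cancels against $\chi$ in even rows, and that $4[x+\hf]^2\{x+\hf\}^2=[2x+1]^2$ in odd rows.

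Along a closed path of shifts, a form crosses each midpoint an even number of times, and it leaves each value as often as it reaches it. So the product of the radicands is a square in $\mathbb K$, and the product of the weights lies in $\mathbb K$. Now rescale each $\ket{\Lambda}$ by the weight of a path leading to it from a fixed pattern. All matrix elements then lie in $\mathbb K$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We close with three questions that are not settled here.

Firstly, Theorem~\ref{thm:complete} concerns modules of classical type. Already $U'_q(so_n)$ has simple modules without a limit at $q=1$ \cite{IK05}, and we have not treated their analogs. In type $C$ one may also ask for complex weights. The formulas can be continued to generic ones, but their denominators vanish at special values, where a separate analysis is needed.

Secondly, the construction rests on the multiplicity-free chain $\fk_n\supset\fk_{n-1}\supset\cdots$, and it does not apply to the exceptional split types. Similar chains exist for the non-split pairs of types AIII, BDI and DIII. It would be interesting to find the counterpart of \eqref{eq:row} for them.

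Thirdly, a module may carry several Gelfand--Tsetlin bases. In type $D_4$, triality gives three chains of subalgebras, and hence three such bases in each simple module of classical type. Their overlap coefficients satisfy recurrence relations that can be read from \eqref{eq:X}. Finding them in closed form is an open problem.

\begin{thebibliography}{ALPV26}

\bibitem[ALPV26]{ALPV26} A.~Appel, J.-R.~Li, T.~Prze\'zdziecki and B.~Vlaar, \textit{Quantum loop symmetric pairs and meromorphic abelian K-matrices}, arXiv:2611.17138.

\bibitem[B89]{B89} S.~Berman, \textit{On generators and relations for certain involutory subalgebras of Kac--Moody Lie algebras}, Comm. Algebra \textbf{17} (1989) 3165--3185.

\bibitem[CP94]{CP94} V.~Chari and A.~Pressley, \textit{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[GK91]{GK91} A.~M.~Gavrilik and A.~U.~Klimyk, \textit{$q$-deformed orthogonal and pseudo-orthogonal algebras and their representations}, Lett. Math. Phys. \textbf{21} (1991) 215--220.

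\bibitem[GT50]{GT50} I.~M.~Gelfand and M.~L.~Tsetlin, \textit{Finite-dimensional representations of the group of unimodular matrices} and \textit{Finite-dimensional representations of groups of orthogonal matrices}, Dokl. Akad. Nauk SSSR \textbf{71} (1950) 825--828 and 1017--1020.

\bibitem[HKL15]{HKL15} G.~Hainke, R.~K\"ohl and P.~Levy, \textit{Generalized spin representations}, M\"unster J. Math. \textbf{8} (2015) 181--210.

\bibitem[IK05]{IK05} N.~Z.~Iorgov and A.~U.~Klimyk, \textit{Classification theorem on irreducible representations of the $q$-deformed algebra $U'_q(so_n)$}, Int. J. Math. Math. Sci. (2005), no.~2, 225--262.

\bibitem[J96]{J96} J.~C.~Jantzen, \textit{Lectures on quantum groups}, Grad. Stud. Math. \textbf{6}, Amer. Math. Soc., 1996.

\bibitem[Ko14]{Ko14} S.~Kolb, \textit{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014) 395--469.

\bibitem[KM26]{KM26} S.~Kolb and S.~Meereboer, \textit{Integrability, branching and specialization for quantum symmetric pairs}, arXiv:2612.50754.

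\bibitem[KS24]{KS24} S.~Kolb and J.~Stephens, \textit{Representation theory of very non-standard quantum $so(2N-1)$}, arXiv:2407.15538.

\bibitem[Koo93]{Koo93} T.~H.~Koornwinder, \textit{Askey--Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. \textbf{24} (1993) 795--813.

\bibitem[Kos04]{Kos04} B.~Kostant, \textit{A branching law for subgroups fixed by an involution and a noncompact analogue of the Borel--Weil theorem}, in: Noncommutative harmonic analysis, Progr. Math. \textbf{220}, Birkh\"auser, 2004.

\bibitem[L99]{L99} G.~Letzter, \textit{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999) 729--767.

\bibitem[L00]{L00} G.~Letzter, \textit{Harish-Chandra modules for quantum symmetric pairs}, Represent. Theory \textbf{4} (2000) 64--96.

\bibitem[LWW26]{LWW26} K.~Lu, W.~Wang and A.~Weekes, \textit{Shifted affine iquantum groups of quasi-split ADE types}, arXiv:2603.28446.

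\bibitem[M02]{M02} A.~I.~Molev, \textit{Gelfand--Tsetlin bases for classical Lie algebras}, arXiv:math/0211289.

\bibitem[M06]{M06} A.~I.~Molev, \textit{Representations of the twisted quantized enveloping algebra of type $C_n$}, Mosc. Math. J. \textbf{6} (2006) 531--551.

\bibitem[N96]{N96} M.~Noumi, \textit{Macdonald's symmetric polynomials as zonal spherical functions on some quantum homogeneous spaces}, Adv. Math. \textbf{123} (1996) 16--77.

\bibitem[SW26]{SW26} C.~Stroppel and L.~Wang, \textit{Weight modules for quantum symmetric pair subalgebras}, arXiv:2601.18709.

\bibitem[Wa26]{Wa26} L.~Wang, \textit{Webs and finite dimensional representation theory for quantum symmetric pairs}, arXiv:2610.08057.

\bibitem[W21]{W21} H.~Watanabe, \textit{Classical weight modules over $\imath$quantum groups}, J. Algebra \textbf{578} (2021) 241--302; arXiv:1912.11157.

\bibitem[W24]{W24} H.~Watanabe, \textit{Integrable modules over quantum symmetric pair coideal subalgebras}, arXiv:2407.07280.

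\bibitem[We20]{We20} H.~Wenzl, \textit{On representations of $U'_qso_n$}, Trans. Amer. Math. Soc. \textbf{373} (2020) 3295--3322.

\bibitem[Z91]{Z91} A.~S.~Zhedanov, \textit{``Hidden symmetry'' of Askey--Wilson polynomials}, Theoret. and Math. Phys. \textbf{89} (1991) 1146--1157.

\end{thebibliography}

\end{document}
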